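# Centered Covariance Parameterization for Learning Arbitrary Linear Systems from a Single Trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract**—Finite-sample guarantees for learning a linear system from one trajectory restrict its spectrum, and least squares is inconsistent once an explosive eigenvalue has two independent eigenvectors. Whether another method can learn every system has remained unclear. This paper answers that question. First, we build an estimator from the sample covariance, as in direct data-driven control, using a window centered on the current sample. Second, for Gaussian noise of known covariance, we show that it recovers every system, with no condition on the eigenvalues, the Jordan structure or the initial state. Third, we prove a matching lower bound. From $T$ samples and at confidence $1-\delta$, the minimax error over $n\times n$ matrices of norm at most $M$ has exact order $\min\{M,(1+M^2)\sqrt{(n+\log(1/\delta))/T}\}$. A weaker upper bound holds for sub-Gaussian noise. Finally, if the noise covariance is unknown, no estimator is consistent for all systems. Every stabilizable system can nevertheless be learned in open loop, together with its linear quadratic regulator (LQR).

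**Index Terms**—System identification, sample complexity, unstable systems, covariance parameterization, data-driven control.

## I. Introduction

Fitting $x_{t+1}=Ax_t+Bu_t+w_t$ to one observed trajectory is the basic estimation step of learning-based control [1]. The available guarantees can be sorted by their assumptions on $A$. They treat either *non-explosive* systems, whose spectral radius is at most one, or *regular* systems, in which every eigenvalue outside the unit disc has geometric multiplicity one.

The non-explosive case has been studied in depth. Simchowitz et al. [2] bound the error of least squares without mixing arguments. Their bound contains the log-determinant of a Gramian, which has order $n^2\log T$ for a Jordan block at one. Jedra and Proutiere [3] obtain optimal rates for stable systems, after a burn-in that grows with $\sum_k\|A^k\|$. The moment method of Bakshi et al. [4] handles partial observations, and also assumes spectral radius at most one.

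Explosive systems are less well understood. Finite-time bounds are given by Faradonbeh et al. [5] and by Sarkar and Rakhlin [6], in both cases under regularity. This condition cannot be dropped, since least squares is inconsistent already for $A=2I_2$ [6]–[8]. Phillips and Magdalinos [8] use future observations as instruments to restore consistency in models with a common explosive root. Their result is asymptotic and relies on that structure. Other works change the experiment, by resetting the system [9] or by applying exponentially growing inputs to a controllable plant [10]. We know of no estimator that has been shown to be consistent for every $A$ from a single passive trajectory.

We work with the sample covariance, as does the covariance parameterization of Zhao, Dörfler, Chiuso and You [11]. The latter describes a closed loop through the solution $V$ of a linear equation in the sample covariance, whose size does not grow with the data. It is equivalent to least squares and shares its inconsistency. Our estimator can be written through a similar equation, in which each sample is paired with both its predecessor and its successor. The resulting two-sided model is classical for reciprocal processes [12], and conditioning on alternate sites is Besag's coding method [13]. What is new here is that this combination gives guarantees that are uniform over all dynamics. The contributions are as follows.

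- We give an estimator that learns every $(A,B)$ under Gaussian noise of known covariance. For bounded system matrices, $O(n+m)$ samples suffice for constant accuracy, where $m$ is the number of inputs. The bound has no Gramian and no factor $\log T$, so it also improves the worst case of [2], [3] on non-explosive systems.
- We show that the bound is minimax optimal in the dimension, the sample size, the confidence and the norm of $A$.
- We extend the guarantee to sub-Gaussian noise with independent coordinates, at the price of a worse dependence on the dimension and a logarithmic factor.
- We prove that no consistent estimator exists when both the system and the noise covariance are arbitrary. For stabilizable systems, we remove the need to know the covariance by solving one Riccati equation.

Section II states the problem and Section III introduces the parameterization. Sections IV and V treat known and unknown noise covariance. Section VI concludes. The proofs are in the appendices.

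**Notation.** We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. We set $|x|_H^2=x^\top Hx$. For a wide matrix $Y$, $\underline\sigma(Y)=\min_{|v|=1}|Y^\top v|$ and $Y^\dagger=Y^\top(YY^\top)^{-1}$. Semicolons denote vertical stacking. The letters $c,C$ denote positive absolute constants, which may change between occurrences.

## II. Data-driven formulations and learning from one trajectory

### A. System and data

Consider
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_t\in\mathbb R^n,\quad u_t\in\mathbb R^m, \tag{1}$$
where $m=0$ is allowed. The vectors $w_t$ and $u_t$ are mutually independent and centered, with covariances $W\succ0$ and $I_m$. They are Gaussian except in Section IV-C.

Let $\Theta=[A,B]$, $d=n+m$ and $z_t=[x_t;u_t]$. With $e_t=[w_t;u_{t+1}]$,
$$z_{t+1}=\mathcal Az_t+e_t,\qquad \mathcal A=\begin{bmatrix}A&B\\0&0\end{bmatrix},\qquad \Sigma:=\operatorname{Cov}(e_t)=\begin{bmatrix}W&0\\0&I_m\end{bmatrix}. \tag{2}$$
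We observe $z_0,\dots,z_T$ and set $N=\lfloor T/2\rfloor$. We condition on $z_0$, which is arbitrary.

### B. Covariance parameterization and least squares

Let $\Phi_0=\frac1T\sum_{t<T}z_tz_t^\top$ and $\overline X_1=\frac1T\sum_{t<T}x_{t+1}z_t^\top$. In [11], a feedback gain $K$ is represented by the solution of
$$\Phi_0V=[I_n;K], \tag{3}$$
and $\overline X_1V$ stands in for $A+BK$. Since $\overline X_1\Phi_0^{-1}$ is the least-squares estimate of $\Theta$, this step requires the noise to be nearly orthogonal to the regressors.

Orthogonality fails in the following example [7], [8]. Take $A=2I_2$, $B=0$ and $x_0=0$. With $\zeta=\sum_{j\ge0}2^{-j-1}w_j$,
$$x_t=2^t\zeta-\sum_{j\ge t}2^{t-j-1}w_j .$$
The data explode only along $\zeta$. In the orthogonal direction, $x_t$ has constant order and contains the current noise $w_t$.

### C. Learning an arbitrary system

**Problem:** decide whether every system (1) can be learned from one trajectory and, if so, determine the optimal error.

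## III. A centered covariance parameterization

In this section, we derive a data relation whose noise is uncorrelated with past and future regressors alike. We then use it to define the estimator.

### A. A two-sided data relation

Define
$$F=\Sigma^{-1}\mathcal A,\qquad G=\Sigma^{-1}+\mathcal A^\top\Sigma^{-1}\mathcal A,\qquad \Lambda=\|G\|. \tag{4}$$
The first $n$ rows of $F$ form $F_x=W^{-1}\Theta$. If $W=I_n$, then $\Lambda=1+\|\Theta\|^2$.

**Lemma 1 (Two-sided relation).** *For $t\ge1$, let*
$$s_t=Gz_t-Fz_{t-1}-F^\top z_{t+1}. \tag{5}$$
*Then $s_t$ is centered with covariance $G$. The vectors $s_t$ with $t$ of one parity are mutually independent, and they are uncorrelated with all $z_j$ of the other parity. In the Gaussian case, they are independent of these $z_j$.*

No property of $\mathcal A$ is used. In the Gaussian case, the regression of the odd samples on their neighbors therefore has a fixed design, however fast the trajectory grows.

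### B. The parameterization

Form the windows $\psi_i=[z_{2i-2};z_{2i-1};z_{2i}]$ and their sample covariance $\Phi=\frac1N\sum_{i=1}^N\psi_i\psi_i^\top$. In analogy with (3), solve
$$\Phi\begin{bmatrix}V_-\\V_0\\V_+\end{bmatrix}=\begin{bmatrix}0\\I_d\\0\end{bmatrix},\qquad\text{and set}\quad \widehat F=-V_-^\top,\quad \widehat G=V_0. \tag{6}$$
If $W$ is known, the estimate of the system is
$$\widehat\Theta=W\widehat F_x, \tag{7}$$
where $\widehat F_x$ consists of the first $n$ rows of $\widehat F$.

**Remark 1.** For a gain $K$, let $V_K$ solve $\Phi V_K=[[I_n;K];0;0]$, which is (3) padded with zeros. By symmetry of $\Phi^{-1}$, the middle block of $V_K$ is $-\widehat F[I_n;K]$. Up to the factor $-W$, the closed-loop matrix is thus read from $V_K$ itself. As in [11], the dimension is independent of $T$, and $\Phi^{-1}$ admits a rank-one update costing $O(d^2)$ per window. ∎

To analyze (6), collect the neighbors and the whitened residuals in matrices $Y\in\mathbb R^{2d\times N}$ and $\Xi\in\mathbb R^{d\times N}$. Their $i$-th columns are $[z_{2i-2};z_{2i}]$ and $G^{-1/2}s_{2i-1}$. Let $\Pi$ be the orthogonal projector onto the nullspace of $Y$.

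**Lemma 2 (Deterministic error bound).** *Suppose that, for some $\varepsilon\le1/4$,*

(a) $\|\Xi\Xi^\top/N-I\|\le\varepsilon$,

(b) $\|\Xi(I-\Pi)\|\le\varepsilon\sqrt N$,

(c) $\underline\sigma(Y)\ge\frac13\sqrt{N/\Lambda}$.

*Then $\Phi\succ0$, $\|\widehat G-G\|\le2\Lambda\varepsilon$ and $\|\widehat F-F\|\le7\Lambda\varepsilon$.*

None of these conditions bounds the trajectory from above.

## IV. Learning every system with known noise covariance

In this section, we first bound the error under Gaussian noise and show that the bound is optimal. We then relax the noise distribution.

### A. Non-asymptotic guarantees

For $\delta\in(0,1)$, set
$$r=\frac{\sqrt d+\sqrt{2\log(4/\delta)}}{\sqrt N}.$$

**Theorem 1 (Arbitrary dynamics).** *Let $r\le1/12$. For every $(A,B)$, every $W\succ0$ and every $z_0$, with probability at least $1-\delta$,*
$$\|\widehat G-G\|\le6\Lambda r,\qquad \|\widehat F-F\|\le21\Lambda r. \tag{8}$$
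*Hence (7) satisfies $\|\widehat\Theta-\Theta\|\le21\|W\|\Lambda r$. For $W=I_n$, this bound equals $21(1+\|\Theta\|^2)r$.*

The proof applies Lemma 1 twice. Conditioning on the even samples gives (a) and (b). Conditioning on the odd samples shows that the even ones contain independent Gaussian perturbations, which gives (c).

### B. Minimax optimality

Let $m=0$, $W=I_n$ and $x_0=0$. Define $\mathcal E(n,T,M,\delta)$ as the infimum of all $\epsilon$ for which some estimator, possibly randomized, satisfies
$$\mathbb P_A\big(\|\widehat A-A\|\le\epsilon\big)\ge1-\delta\quad\text{for all }\|A\|\le M .$$

**Theorem 2 (Minimax error).** *For all $n\ge4$, $T\ge2$, $M>0$ and $\delta\le1/8$,*
$$c\,\mathcal R\le\mathcal E(n,T,M,\delta)\le C\,\mathcal R,\qquad \mathcal R=\min\left\{M,\ (1+M^2)\sqrt{\frac{n+\log(1/\delta)}{T}}\right\}.$$

For small $M$, lower bounds of this order are known [2]. The growth in $M$ may be unexpected, because instability speeds up learning for regular systems [2], [6]. Our hard instances satisfy $A^2=M^2I_n$. Their trajectories explode in only two directions, and the remaining directions become less informative as $M$ grows.

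### C. Sub-Gaussian noise

Without Gaussianity, Lemma 1 gives only uncorrelatedness. This still suffices, because the exploding part of each row of $Y$ lies in a deterministic subspace of dimension $d$.

**Theorem 3 (Sub-Gaussian noise).** *Suppose that the coordinates of the vectors $\Sigma^{-1/2}e_t$ are independent, with sub-Gaussian norm at most $\kappa$, where $\kappa\ge1$. Let $\chi=\Lambda\|\Sigma\|$ and*
$$k=\left\lceil C\kappa^4\big(d^2\log(2\chi N)+\log(1/\delta)\big)\right\rceil .$$
*If $N\ge48^2k$, then for every $(A,B)$ and $z_0$, with probability at least $1-\delta$,*
$$\max\{\|\widehat G-G\|,\|\widehat F-F\|\}\le84\Lambda\sqrt{k/N}.$$

The term $d^2\log N$ is the worst-case order in [2] for non-explosive systems. Here it covers all systems.

## V. Learning with unknown noise covariance

Computing (6) does not require $W$, but (7) does. In this section, we show that this requirement is unavoidable in general and can be removed under stabilizability.

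### A. An impossibility result

Let $n=2$, $B=0$ and $x_0=0$. Let $\mathbb P_0$ be the law of the data for $(A,W)=(2I_2,I_2)$. For a unit vector $b$, let $\mathbb P_b$ be the law for
$$A_b=2I_2-\tfrac32bb^\top,\qquad W_b=I_2-\tfrac34bb^\top .$$

**Theorem 4 (No universally consistent estimator).** *Let $b$ be uniform on the unit circle. For every $T\ge1$ and every estimator,*
$$\max\left\{\mathbb P_0\big(\|\widehat A-2I_2\|\ge\tfrac34\big),\ \mathbb E_b\,\mathbb P_b\big(\|\widehat A-A_b\|\ge\tfrac34\big)\right\}\ge\tfrac1{30}.$$
*Consequently, no estimator is consistent for all pairs $(A,W)$.*

Each $A_b$ is regular. Thus any method that is consistent for regular systems without knowledge of $W$ must fail at $2I_2$. The inconsistency found in [6]–[8] is not peculiar to least squares.

### B. Stabilizable systems

Recovering $W$ from $(F,G)$ is a spectral factorization problem, which can have several solutions. As in [14], an infinite-horizon quadratic minimization selects an extremal one. For a stabilizable plant, that solution is the true one.

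**Algorithm 1: Learning with unknown noise covariance**

1. Compute $\widehat F$ and $\widehat G$ from (6).
2. Set $\eta=42\|\widehat G\|r$ and $\widetilde G=\widehat G-\operatorname{diag}(0,I_m)+4\eta I_d$.
3. Let $X$ be the limit of the Riccati recursion $X_0=\widetilde G$, $X_{j+1}=\widetilde G-\widehat F^\top X_j^{-1}\widehat F$.
4. Let $\widehat W$ be the leading $n\times n$ block of $X^{-1}$. Return $\widehat\Theta=\widehat W\widehat F_x$.

The algorithm uses only the data and $\delta$. Let $P$ be the stabilizing solution of the LQR Riccati equation for $(A,B)$ with identity weights.

**Theorem 5 (Stabilizable systems).** *Let $(A,B)$ be stabilizable and $r\le1/12$. With probability at least $1-\delta$, Algorithm 1 is well defined and*
$$\|\widehat\Theta-\Theta\|\le63\,\|W\|\,\Lambda\,\big(1+7\|P\|\|\Theta\|\big)\,r .$$

**Corollary 1 (LQR from open-loop data).** *Let $(A,B)$ be stabilizable and fix weights $Q,R\succ0$. There are $c_0,C_0>0$, depending only on $(A,B,W,Q,R)$, such that the following holds for $r\le c_0$. With probability at least $1-\delta$, the LQR gain of the model returned by Algorithm 1 stabilizes the plant and has excess average cost at most $C_0r^2$.*

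### C. Discussion

Theorems 1 and 2 solve the problem of Section II-C for Gaussian noise of known covariance. Theorems 4 and 5 show what changes when the covariance is unknown. Corollary 1 supplies an initial stabilizing gain, as required by adaptive schemes such as [11], without resets or growing inputs.

All results assume exact measurements and exact arithmetic, as do [5], [6]. This matters for explosive data, whose dynamic range is exponential in $T$. The results are theoretical, and we report no simulations.

## VI. Concluding remarks

Centering the window of the sample covariance removes all spectral assumptions from single-trajectory identification and yields the minimax error under Gaussian noise. We have not determined whether the term $d^2\log N$ in Theorem 3 can be reduced to $d$. Dependent noise and partially observed explosive systems are also not covered.

## Appendix A: Proofs in Section III

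### A. Proof of Lemma 1

Substituting (2) in (5) gives
$$s_t=\Sigma^{-1}e_{t-1}-\mathcal A^\top\Sigma^{-1}e_t,$$
which has covariance $G$. Moreover,
$$z_{t+1}=\mathcal A^2z_{t-1}+q_t,\qquad q_t:=\mathcal Ae_{t-1}+e_t, \tag{9}$$
and $\mathbb E[s_tq_t^\top]=\mathcal A^\top-\mathcal A^\top=0$.

For $t$ of one parity, the pairs $(s_t,q_t)$ depend on disjoint sets of noise vectors. By (9), the even samples are affine functions of the $q_t$ with $t$ odd. The odd samples are affine functions of $e_0$ and the $q_t$ with $t$ even, and $e_0$ appears in no $s_t$ with $t$ even. This proves uncorrelatedness. In the Gaussian case, independence follows. ∎

### B. Proof of Lemma 2

Let $Z$ have columns $z_{2i-1}$. By (5),
$$Z=G^{-1}[F,F^\top]Y+G^{-1/2}\Xi. \tag{10}$$
Put $\Psi=\Xi\Pi\Xi^\top/N$. Conditions (a) and (b) give $\|\Psi-I\|\le\varepsilon+\varepsilon^2\le\frac54\varepsilon\le\frac5{16}$. Hence $\|\Psi^{-1}\|\le\frac{16}{11}$ and $\|\Psi^{-1}-I\|\le2\varepsilon$.

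By (10), $Z\Pi Z^\top/N=G^{-1/2}\Psi G^{-1/2}\succ0$. Together with (c), this gives $\Phi\succ0$. Block inversion in (6) yields
$$\widehat G=G^{1/2}\Psi^{-1}G^{1/2},\qquad -[V_-^\top,V_+^\top]=\widehat GZY^\dagger .$$
The first identity gives the bound on $\widehat G$. The second, with (10), gives
$$\widehat F-F=G^{1/2}\left((\Psi^{-1}-I)G^{-1/2}F+\Psi^{-1}\Xi Y^\dagger[I_d;0]\right).$$
From (4), $\|G^{-1/2}F\|\le\|G^{-1/2}\Sigma^{-1/2}\|\,\|\Sigma^{-1/2}\mathcal A\|\le\sqrt\Lambda$. From (b) and (c),
$$\|\Xi Y^\dagger\|\le\|\Xi(I-\Pi)\|/\underline\sigma(Y)\le3\varepsilon\sqrt\Lambda .$$
Therefore $\|\widehat F-F\|\le(2+\frac{48}{11})\Lambda\varepsilon\le7\Lambda\varepsilon$. ∎

## Appendix B: Proofs in Section IV

### A. Proof of Theorem 1

We use the following result [15, Thm. II.13]. For a $p_1\times p_2$ standard Gaussian matrix with $p_1\le p_2$, each of the bounds
$$\|\cdot\|\le\sqrt{p_2}+\sqrt{p_1}+\tau,\qquad \underline\sigma(\cdot)\ge\sqrt{p_2}-\sqrt{p_1}-\tau$$
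fails with probability at most $e^{-\tau^2/2}$. We apply it four times with $\tau=\sqrt{2\log(4/\delta)}$ to verify Lemma 2 with $\varepsilon=3r$.

By Lemma 1, $\Xi$ is standard Gaussian and independent of $Y$. Its singular values lie in $[(1-r)\sqrt N,(1+r)\sqrt N]$, which gives (a). Given $Y$, the projector $I-\Pi$ is fixed and has rank at most $2d$. Thus
$$\|\Xi(I-\Pi)\|\le\sqrt d+\sqrt{2d}+\tau\le3r\sqrt N,$$
which is (b).

For (c), let $N'=\lfloor(N-1)/2\rfloor$, and let $Y'$ consist of columns $2,4,\dots,2N'$ of $Y$. These contain the distinct samples $z_2,z_4,\dots,z_{4N'}$, with $4N'\le2N-2$. Solving (5) for $z_t$ at these times gives
$$Y'=Y_0+\operatorname{diag}(G^{-1/2},G^{-1/2})\,\Gamma. \tag{11}$$
Here $Y_0$ is a linear function of the odd samples, and $\Gamma$ is built from the vectors $G^{-1/2}s_t$ with $t$ even. By Lemma 1, $\Gamma$ is standard Gaussian and independent of $Y_0$.

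Given $Y_0$, choose a matrix $O$ with $N'-2d$ orthonormal columns in its nullspace. Then $\Gamma O$ is standard Gaussian, and
$$\underline\sigma(Y)\ge\underline\sigma(Y'O)\ge\Lambda^{-1/2}\left(\sqrt{N'-2d}-\sqrt{2d}-\tau\right).$$
The condition $r\le1/12$ implies $1\le d\le N/144$. Hence $N'-2d\ge0.47N$ and $\sqrt{2d}+\tau\le0.12\sqrt N$, which proves (c). ∎

### B. Proof of Theorem 2

For the upper bound, use the better of (7) and $\widehat A=0$. If $r>1/12$, then $(1+M^2)r\ge M/6$, so the zero estimator suffices.

For the lower bound, take $\rho=M$ if $M\notin(\frac12,2)$, and $\rho=\frac12$ otherwise. Then $\mu:=\rho/(1+\rho^2)\le2/5$. It suffices to prove the bound with $\rho$ in place of $M$.

**1) Reduction to a pinned trajectory.** For a unit vector $b\in\mathbb R^{n-2}$, let $J_b=2bb^\top-I_{n-2}$. Let $\mathbb Q_b$ be the law of the trajectory of $\rho J_b$, conditioned to start and end at zero. We turn a sample from $\mathbb Q_b$ into an unconditioned trajectory in $\mathbb R^n$, without using $b$.

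Let $\sigma^2=\sum_{j<T}\rho^{2j}$. Independently draw a Haar orthogonal matrix $O\in\mathbb R^{n\times n}$ and radii $\tau_+,\tau_-\ge0$. Here $\tau_+^2/\sigma^2$ and $\tau_-^2/\sigma^2$ are chi-squared with $2$ and $n-2$ degrees of freedom.

Generate two scalar trajectories with coefficients $\rho$ and $-\rho$, started at zero and conditioned to end at $\tau_+$ and $\tau_-$. Stack them above the sample from $\mathbb Q_b$, and multiply by $O$. Call the result $(x_t)$, and set
$$A=\rho\,O\operatorname{diag}(1,-1,J_b)\,O^\top .$$

Given $(O,\tau_\pm)$, the sequence $(x_t)$ is a trajectory of $A$ conditioned on its endpoint $x_T=O[\tau_+;\tau_-;0]$. This conditional law depends only on $(A,x_T)$.

Given $A$, the first two columns of $O$ are independent and uniform on the unit spheres of the two eigenspaces of $A$. These have dimensions $2$ and $n-2$. Hence $x_T\sim\mathcal N(0,\sigma^2I_n)$ given $A$. This is the correct law of the endpoint, since $A/\rho$ is orthogonal.

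It follows that, given $A$, the sequence $(x_t)$ has law $\mathbb P_A$. Suppose that an estimator has accuracy $\epsilon$ and confidence $1-\delta$ for all $\|A\|\le\rho$. Then the lower right block of $O^\top\widehat AO$ estimates $\rho J_b$ under $\mathbb Q_b$ with the same guarantee, for every $b$.

**2) Divergence between pinned trajectories.** Let $\mathsf P$ be the adjacency matrix of the path on $T-1$ vertices. Under $\mathbb Q_b$, the interior samples are centered Gaussian with precision $(1+\rho^2)H_b$, where
$$H_b=I-\mu\,\mathsf P\otimes J_b\succeq I/5 .$$
Bounding the Kullback–Leibler divergence by its symmetrization gives
$$\mathrm{KL}(\mathbb Q_b\|\mathbb Q_{b'})\le\tfrac12\operatorname{Tr}\left[(H_b-H_{b'})H_{b'}^{-1}(H_b-H_{b'})H_b^{-1}\right]\le25\,T\mu^2\|J_b-J_{b'}\|_F^2, \tag{12}$$
where we used $\|\mathsf P\|_F^2\le2T$.

**3) Testing.** Let $p=n-3$ and $0<\alpha\le1/2$. Take $b=[\sqrt{1-\alpha^2};\alpha v]$, where $v$ ranges over a set $\mathcal V$ of unit vectors in $\mathbb R^p$ at mutual distance at least one. Distinct choices satisfy $\alpha^2/2\le1-(b^\top b')^2\le4\alpha^2$. Thus
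$$\|J_b-J_{b'}\|\ge\sqrt2\,\alpha,\qquad \|J_b-J_{b'}\|_F^2\le32\alpha^2 .$$
For $\ell>0$, choose $\alpha=\min\{\frac12,\ \mu^{-1}\sqrt{\ell/(800T)}\}$. By (12), all divergences are at most $\ell$. We use two standard testing bounds [16, Ch. 2].

- Let $\mathcal V$ be an antipodal pair and $\ell=\frac14\log(1/\delta)$. By the Bretagnolle–Huber inequality, every test has maximal error probability at least $\frac14e^{-\ell}>\delta$.
- If $p\ge32$, the Gilbert–Varshamov bound gives $\mathcal V\subset\{\pm p^{-1/2}\}^p$ with at least $e^{p/8}$ elements. For $\ell=p/16$, Fano's inequality gives error probability at least $1-(\ell+\log2)/(p/8)>1/8\ge\delta$.

The larger applicable value of $\ell$ is at least $c(n+\log(1/\delta))$. An estimator with $\epsilon<\rho\alpha/\sqrt2$ would yield a test with error probability at most $\delta$. Therefore
$$\epsilon\ge\frac1{\sqrt2}\min\left\{\frac\rho2,\ (1+\rho^2)\sqrt{\frac{\ell}{800T}}\right\},$$
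which proves the claim. ∎

### C. Proof of Theorem 3

Let $\xi\in\mathbb R^{2Nd}$ stack the vectors $\Sigma^{-1/2}e_t$ for $t<2N$. The Hanson–Wright inequality [17] implies the following. If $\|H\|_F\le\beta$ and $\|H\|\le\beta/\sqrt k$, then
$$|\xi^\top H\xi-\operatorname{Tr}H|\le\tfrac12\sqrt k\,\beta \tag{13}$$
except with probability $p_k:=2e^{-ck/\kappa^4}$.

**Lemma 3 (Uncorrelated self-normalized sums).** *Let $L,U$ be deterministic matrices with $N\ge k$ rows, such that $UU^\top=I_N$ and $LU^\top=0$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $L$, and set $\beta^2=\sum_i\min\{\sigma_i,\sigma_k\}^2$. Except with probability $3p_k$,*
$$|L\xi|^2\ge\beta^2/2,\qquad |\langle U\xi,L\xi\rangle|\le3\sqrt k\,|L\xi| .$$

*Proof.* Obtain $L_c$ from $L$ by capping its singular values at $\sigma_k$. Then $\|L_c\|_F=\beta$ and $\|L_c\|\le\beta/\sqrt k$. Apply (13) to $L_c^\top L_c$, with $\beta^2/\sqrt k$ in place of $\beta$. This gives $|L\xi|^2\ge|L_c\xi|^2\ge\beta^2/2$.

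Let $\Pi_k$ project onto the first $k$ left singular vectors of $L$. By (13), $|\Pi_kU\xi|^2\le2k$. The matrix $U^\top(I-\Pi_k)L$ has zero trace, Frobenius norm at most $\beta$, and spectral norm at most $\beta/\sqrt k$. A third use of (13) gives
$$|\langle U\xi,L\xi\rangle|\le\sqrt{2k}\,|L\xi|+\tfrac12\sqrt k\,\beta\le3\sqrt k\,|L\xi|. \qquad∎$$

**1) Removing the exploding part.** Write $D=\mathcal A^2$. By (4), $\chi\ge\max\{1,\|\mathcal A\|^2\}$. Choose $\varrho\in[1,1+1/N]$ at distance at least $1/(2dN)$ from the moduli of all eigenvalues of $D$. On the circle $|\zeta|=\varrho$,
$$\|(\zeta I-D)^{-1}\|\le\frac{\|\zeta I-D\|^{d-1}}{|\det(\zeta I-D)|}\le(6\chi dN)^d .$$
For $0\le i\le N$, define the real vectors
$$\tilde y_i=\frac1{2\pi\mathrm i}\oint_{|\zeta|=\varrho}\zeta^i(\zeta I-D)^{-1}\sum_{j=1}^Nq_{2j-1}\zeta^{-j}\,d\zeta .$$
They satisfy $\tilde y_i=D\tilde y_{i-1}+q_{2i-1}$. Since $\varrho^N\le e$, they also satisfy $|\tilde y_i|\le e(6\chi dN)^d\sum_j|q_{2j-1}|$.

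By (9), $z_{2i}-\tilde y_i=D^i(z_0-\tilde y_0)$. By the Cayley–Hamilton theorem, each coordinate of this difference obeys the scalar recursion given by the characteristic polynomial of $D$. Its solutions form a deterministic subspace $\mathcal H\subset\mathbb R^N$ of dimension $d$.

Let $\Pi_{\mathcal H}$ project onto $\mathcal H$, and put $\overline Y=Y(I-\Pi_{\mathcal H})$. Then $\overline Y$ is unchanged if each $z_{2i}$ is replaced by $\tilde y_i$. It is therefore linear in $\xi$ and in the $q_t$ with $t$ odd. Except with probability $p_k$ we have $|\xi|^2\le4Nd$, and then
$$\sqrt\Lambda\,\|\overline Y\|\le(2\chi N)^{Cd}. \tag{14}$$

**2) Fixed directions.** For unit vectors $v\in\mathbb R^{2d}$ and $a\in\mathbb R^d$, write $\overline Y^\top v=L_v\xi$ and $\Xi^\top a=U_a\xi$. Lemma 1 gives $U_aU_a^\top=I_N$ and $L_vU_a^\top=0$.

In (11), the entries of $\Gamma$ are still uncorrelated with each other and with $Y_0$, and have unit variance. Hence $\operatorname{Cov}(Y'^\top v)\succeq I/\Lambda$. Intersecting the corresponding coordinate subspace with $\mathcal H^\perp$ shows that $L_v$ has at least $N'-d\ge N/3\ge k$ singular values of size at least $\Lambda^{-1/2}$. Lemma 3 now yields
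$$|\overline Y^\top v|^2\ge\frac N{6\Lambda},\qquad |a^\top\Xi\overline Y^\top v|\le3\sqrt k\,|\overline Y^\top v|. \tag{15}$$
In addition, (13) gives
$$\big||U_a\xi|^2-N\big|\le\sqrt{kN},\qquad |\Pi_{\mathcal H}U_a\xi|^2\le2k. \tag{16}$$

**3) All directions.** Let $a$ range over a $1/4$-net of its sphere. Let $v$ range over a net of radius $\frac1{10}(2\chi N)^{-Cd}$, with $C$ as in (14). The number of pairs is at most $\exp(Cd^2\log(2\chi N))$. By the choice of $k$, (14)–(16) hold for all pairs with probability at least $1-\delta$.

From (16), $\|\Xi\Xi^\top/N-I\|\le2\sqrt{k/N}$ and $\|\Xi\Pi_{\mathcal H}\|\le2\sqrt{2k}$. In particular, $\|\Xi\|\le2\sqrt N$.

Every unit vector $v$ has a net point $v'$ with $|\overline Y^\top(v-v')|\le\frac1{10}\Lambda^{-1/2}$. Thus (15) gives
$$|Y^\top v|\ge|\overline Y^\top v|\ge\tfrac13\sqrt{N/\Lambda},$$
and
$$|\Xi\overline Y^\top v|\le6\sqrt k\,|\overline Y^\top v'|+\tfrac15\sqrt{N/\Lambda}\le9\sqrt k\,|\overline Y^\top v| .$$
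The row space of $Y$ lies in the orthogonal sum of $\mathcal H$ and the row space of $\overline Y$. Hence $\|\Xi(I-\Pi)\|\le2\sqrt{2k}+9\sqrt k\le12\sqrt k$. Lemma 2 applies with $\varepsilon=12\sqrt{k/N}\le1/4$. ∎

## Appendix C: Proofs in Section V

### A. Proof of Theorem 4

Under $\mathbb P_0$ and $\mathbb P_b$, the coordinate orthogonal to $b$ has the same law and is independent of $y_t=b^\top x_t$. The coordinate $y_t$ has coefficient $2$ and noise variance $1$ under $\mathbb P_0$. It has coefficient $1/2$ and noise variance $1/4$ under $\mathbb P_b$. Since
$$(2y_{t+1}-y_t)^2-(y_{t+1}-2y_t)^2=3(y_{t+1}^2-y_t^2),$$
the likelihood ratio telescopes:
$$\frac{d\mathbb P_b}{d\mathbb P_0}=2^T\exp\left(-\tfrac32(b^\top x_T)^2\right).$$

Under $\mathbb P_0$, the mean of $|x_T|^2$ is at most $\frac23 4^T$. Thus $|x_T|\le2^{T+1}$ with probability at least $5/6$. For such $x_T$, a uniform $b$ satisfies $|b^\top x_T|\le1/2$ with probability at least $\frac2\pi2^{-T-2}$. The averaged likelihood ratio is then at least $e^{-3/8}/(2\pi)\ge1/10$.

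Let $E=\{\|\widehat A-2I_2\|<3/4\}$. If $\mathbb P_0(E)<1/2$, the claim holds. Otherwise,
$$\mathbb E_b\,\mathbb P_b(E)\ge\tfrac1{10}\left(\tfrac12-\tfrac16\right)=\tfrac1{30}.$$
On $E$ we have $\|\widehat A-A_b\|>3/4$, because $\|A_b-2I_2\|=3/2$. This proves the inequality.

For a consistent estimator, both terms in the theorem would tend to zero, the second by bounded convergence. ∎

### B. Proof of Theorem 5

Work on the event (8). Since $6r\le1/2$, we have $\Lambda/2\le\|\widehat G\|\le3\Lambda/2$. Hence $21\Lambda r\le\eta\le63\Lambda r$, and both errors in (8) are at most $\eta$.

For a square-summable sequence $\mathbf z=([x_t;u_t])_{t\ge0}$, define
$$\mathcal J(\mathbf z)=\sum_{t\ge0}\left(z_t^\top Gz_t-2z_{t+1}^\top Fz_t-|u_t|^2\right),\qquad \widehat{\mathcal J}(\mathbf z)=\sum_{t\ge0}\left(z_t^\top\widetilde Gz_t-2z_{t+1}^\top\widehat Fz_t\right).$$
Completing squares with (4) gives
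$$\mathcal J(\mathbf z)=|x_0|_{W^{-1}}^2+\sum_{t\ge0}|x_{t+1}-Ax_t-Bu_t|_{W^{-1}}^2. \tag{17}$$
The estimation errors contribute at most $3\eta\sum_t|z_t|^2$ in absolute value. Therefore
$$\mathcal J(\mathbf z)+\eta\sum_t|z_t|^2\le\widehat{\mathcal J}(\mathbf z)\le\mathcal J(\mathbf z)+7\eta\sum_t|z_t|^2. \tag{18}$$

By induction, $z_0^\top X_jz_0$ is the minimum of $\widehat{\mathcal J}$ over sequences that start at $z_0$ and vanish after time $j$. By (18), $X_j\succeq\eta I$, so each step of the recursion is defined. The matrices $X_j$ are nonincreasing and hence converge. Finitely supported sequences are dense, so the limit gives the infimum over all square-summable sequences.

The matrix $\widehat W^{-1}$ is the Schur complement of $X$ obtained by minimizing over $u_0$. Thus $x^\top\widehat W^{-1}x$ is the infimum of $\widehat{\mathcal J}$ subject to $x_0=x$.

By (17) and (18), this infimum is at least $x^\top W^{-1}x$. For an upper bound, use the optimal noise-free LQR trajectory from $x$ with identity weights. It satisfies $\sum_t|z_t|^2=x^\top Px$ and makes the sum in (17) vanish. Hence
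$$W^{-1}\preceq\widehat W^{-1}\preceq W^{-1}+7\eta P .$$
Finally,
$$\widehat\Theta-\Theta=\widehat W\left((\widehat F_x-F_x)-(\widehat W^{-1}-W^{-1})\Theta\right).$$
Since $\|\widehat W\|\le\|W\|$, the error is at most $\eta\|W\|(1+7\|P\|\|\Theta\|)$. ∎

### C. Proof of Corollary 1

Near a stabilizable pair, the LQR gain is a smooth function of the pair. The average cost on the true plant is smooth near the optimal gain, where its gradient vanishes. A sufficiently small model error $\epsilon$ therefore gives a stabilizing gain with excess cost $O(\epsilon^2)$; see [18] for quantitative versions. Theorem 5 gives $\epsilon=O(r)$. ∎
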